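\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hyp}[definition]{Hypothesis}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\oU}{\overline{\Upsilon}}
\newcommand{\eps}{\varepsilon}

\title{Comparison without Growth, Regularity or Contractivity for First Order Path-Dependent Hamilton--Jacobi Equations in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a comparison principle for first order path-dependent Hamilton--Jacobi equations in Hilbert space with an unbounded linear term. The viscosity sub- and supersolutions are only semicontinuous and obey no growth condition. The linear term may generate any $C_0$ semigroup, and the Hamiltonian need not be convex or concave. Its moduli satisfy two Osgood conditions, neither of which can be dropped. We also prove existence. In particular, the value functional of the associated control problem is the only continuous viscosity solution of its Bellman equation.
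\end{abstract}

\section{Introduction}

The viscosity theory of first order Hamilton--Jacobi equations with an unbounded linear term in Hilbert space goes back to Crandall and Lions \cite{CL45}. It requires continuity of the data in a weak norm ($B$-continuity). Tataru \cite{Ta} and Crandall and Lions \cite{CL6} avoided this requirement by means of nonsmooth test functions. These works rely on the semigroup being contractive, up to an exponential factor. In finite dimensions it is classical that, for Hamiltonians that are Lipschitz in the gradient, uniqueness needs no restriction on the growth of solutions \cite{CL83,Is}.

For path-dependent equations, one approach tests solutions on compact sets of paths. It was introduced by Lukoyanov \cite{Lu}, and Gomoyunov \cite{Go} recently proved uniqueness of continuous solutions in this sense for $\R^d$-valued paths. Bayraktar and Keller \cite{BK} and Bayraktar, Gomoyunov and Keller \cite{BGK} work on compact sets of trajectories in a Gelfand triple with compact embedding. A second approach, followed here, tests on the whole path space. Zhou \cite{Zh} developed it in Hilbert space without $B$-continuity, and Tang and Zhou \cite{TZ1,TZ2} extended it to second order equations. In finite dimensions, Gomoyunov and Plaksin \cite{GP} proved comparison without growth or Lipschitz conditions on the solutions. They require, however, semicontinuity along bounded sequences of paths that converge only in $L^1$ and at the endpoint. This excludes, for instance, the running maximum from the class of solutions.

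Let $A$ generate a $C_0$ semigroup on a real separable Hilbert space $H$. Put $\Lambda_t=C([0,t];H)$ and $\Lambda=\bigcup_{t\in[0,T]}\Lambda_t$. The model problem is the controlled evolution equation
\begin{equation}\label{state}
\dot X(s)=AX(s)+F(X_s,u(s)),\quad s\in[t,T],\qquad X_t=\gamma_t\in\Lambda_t,
\end{equation}
where $X_s$ is the path up to time $s$ and $u$ is a measurable control with values in a metric space $U$. Its value functional is
\begin{equation}\label{value}
V(\gamma_t)=\inf_{u(\cdot)}\Big[\int_t^Tq(X_s,u(s))\,ds+\phi(X_T)\Big].
\end{equation}
We study the path-dependent Hamilton--Jacobi (PHJ) equation
\begin{equation}\label{hj}
\begin{cases}
\partial_tw(\gamma_t)+(A^*\partial_xw(\gamma_t),\gamma_t(t))+\bH(\gamma_t,\partial_xw(\gamma_t))=0,&\gamma_t\in\Lambda,\ t<T,\\
w(\gamma_T)=\phi(\gamma_T),&\gamma_T\in\Lambda_T,
\end{cases}
\end{equation}
for a general Hamiltonian $\bH$. The control problem corresponds to
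\begin{equation}\label{bellman}
\bH(\gamma_t,p)=\inf_{u\in U}\big[(p,F(\gamma_t,u))+q(\gamma_t,u)\big].
\end{equation}

The closest earlier result is \cite[Theorems 4.1 and 4.2]{Zh}. It treats Bellman Hamiltonians with globally Lipschitz data and a contraction semigroup. It compares sub- and supersolutions that grow at most linearly, are Lipschitz in the path, and are locally Lipschitz in time along the semigroup. Our main results, Theorems \ref{comparison}--\ref{sharp}, go further in four respects.
\begin{enumerate}
\item Comparison holds between any upper semicontinuous subsolution and any lower semicontinuous supersolution. For contraction semigroups we use only the test functionals of \cite{Zh}. With $H=\R^d$ and $A=0$, this also removes the extra continuity assumption from the comparison theorem of \cite{GP}.
\item The semigroup is arbitrary.
\item Existence and uniqueness hold for general Hamiltonians under Osgood conditions.
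\item Both Osgood conditions are sharp. In infinite dimensions, uniform continuity of $\phi$ on bounded sets cannot in general be weakened to continuity.
\end{enumerate}
We do not treat second order equations, or Hamiltonians that depend on $w$ or fail to be Lipschitz in $p$.

There are two obstacles. First, the smooth substitute $\Upsilon$ for the squared supremum norm used in \cite{Zh} is not smooth in both arguments when the two paths have different lengths. The doubling of the time variable in \cite{Zh} gets around this by using the regularity of the solutions. We never double time. Instead, Lemma \ref{step} shows that a subsolution can be moved forward by \emph{every} small time $h$, with a displacement $O(h)$ and a change $o(h)$ of the past. A sub- and a supersolution can then be moved together, and Ekeland's principle carries them to time $T$. The lemma is a mean value inequality in the spirit of Subbotin \cite{Su} and Clarke and Ledyaev \cite{CLe}, whose ideas also underlie \cite{GP}. Its proof combines the cone of dependence of \cite{CL83} with a penalty that freezes the past.

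Second, the test functionals must not increase along the semigroup. By an example of Chernoff \cite{Ch}, no equivalent Hilbert norm achieves this in general, even with an exponential weight. We show that a suitable $C^1$ norm always exists (Lemma \ref{renorm}), and that this is enough. The solution does not depend on which such norm is chosen.

Section 2 contains the hypotheses and tools. Section 3 defines viscosity solutions and constructs the candidate solution. Section 4 proves comparison, well-posedness and sharpness, and Section 5 constructs the norm.

\section{Preliminary work}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and norm of $H$. Put $\Lambda^t=\bigcup_{s\in[t,T]}\Lambda_s$ and $\|\gamma_t\|_0=\sup_{r\le t}|\gamma_t(r)|$. The restriction of a path $\eta$ to $[0,t]$ is $\eta|_t$; for $x\in\Lambda_T$ we also write $x_t$. For $t\le s$ define
\[
\gamma_{t,s,A}(r)=e^{(r-t)^+A}\gamma_t(r\wedge t)\quad(0\le r\le s),\qquad
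\eta_s\ominus\gamma_t=\eta_s-\gamma_{t,s,A}.
\]
As in \cite{Zh}, the metric on $\Lambda$ is
\[
d_\infty(\gamma_t,\eta_s)=|t-s|+\|\gamma_{t,T,A}-\eta_{s,T,A}\|_0 .
\]
It is complete, because $\gamma_t\mapsto(t,\gamma_{t,T,A})$ is an isometry onto a closed subset of $[0,T]\times\Lambda_T$.

The same formulas make sense for c\`adl\`ag paths. On these, Dupire's derivative $\partial_x\varphi$ is the Fr\'echet derivative with respect to the endpoint alone, and $\partial_t\varphi$ is the right derivative along the constant extension of the path \cite{Du}. Let $C^1(\Lambda)$ consist of the restrictions to $\Lambda$ of functionals on c\`adl\`ag paths that are continuous together with these two derivatives. Let $\Phi$ be the set of $\varphi\in C^1(\Lambda)$ for which $A^*\partial_x\varphi$ is defined and continuous on $\Lambda$, and put
\[
\cL\varphi(\gamma_t)=\partial_t\varphi(\gamma_t)+(A^*\partial_x\varphi(\gamma_t),\gamma_t(t)).
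\]

Let $\fB$ be the family of $\|\cdot\|_0$-bounded subsets of $\Lambda$. If $e^{tA}$ is compact for all $t>0$, in particular if $\dim H<\infty$, then $\fB$ may instead be taken to be the family of relatively compact subsets. All results hold for either choice.

\begin{hyp}\label{H}
\leavevmode
\begin{itemize}
\item[(i)] $A$ generates a $C_0$ semigroup on $H$.
\item[(ii)] $\phi$ and $\bH(\cdot,p)$, $p\in H$, are continuous. Moreover, $\phi$ and $\bH(\cdot,0)$ are bounded on each set in $\fB$.
\item[(iii)] There is a nondecreasing, locally Lipschitz $c:[0,\infty)\to(0,\infty)$ with $\int_1^\infty dr/c(r)=\infty$ such that
\[
|\bH(\gamma_t,p)-\bH(\gamma_t,p')|\le c(\|\gamma_t\|_0)\,|p-p'|\qquad(\gamma_t\in\Lambda,\ p,p'\in H).
\]
\item[(iv)] There is a continuous nondecreasing $m:[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, with $\int_0^1dr/m(r)=\infty$ and the following property. For every $B\in\fB$ and $\eps>0$ there is $K>0$ such that, for all paths in $B$ and all $p\in H$,
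\begin{equation}\label{struct}
\begin{aligned}
|\bH(\gamma_t,p)-\bH(\eta_t,p)|&\le\eps+K(1+|p|)\,m(\|\gamma_t-\eta_t\|_0),\\
|\phi(\gamma_T)-\phi(\eta_T)|&\le\eps+K\,m(\|\gamma_T-\eta_T\|_0).
\end{aligned}
\end{equation}
\end{itemize}
\end{hyp}

Given (ii), the second line of \eqref{struct} just says that $\phi$ is uniformly continuous on $B$. The first line, with $m(r)=r$, includes the usual bound by a modulus of $(1+|p|)\|\gamma_t-\eta_t\|_0$. For the control problem we use the following assumption, which is weaker than \cite[Hypothesis 2.3]{Zh}.

\begin{hyp}\label{C}
$A$ generates a $C_0$ semigroup. The maps $F:\Lambda\times U\to H$ and $q:\Lambda\times U\to\R$ are continuous in $u$, and continuous on $\Lambda$ uniformly with respect to $u$. We have $|F(\gamma_t,u)|\le c(\|\gamma_t\|_0)$ with $c$ as above. On each bounded set, uniformly in $t$ and $u$, $F$ is Lipschitz for $\|\cdot\|_0$, and $q$ and $\phi$ are bounded and uniformly continuous for $\|\cdot\|_0$.
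\end{hyp}

Under Hypothesis \ref{C}, the Hamiltonian \eqref{bellman} satisfies Hypothesis \ref{H} with $m(r)=r$.

For $\gamma_t\in\Lambda$ and $f\in L^\infty(t,T;H)$, consider the path
\begin{equation}\label{mild}
x(s)=\gamma_{t,T,A}(s)+\int_t^{s\vee t}e^{(s-r)A}f(r)\,dr,\qquad 0\le s\le T.
\end{equation}
Let $\cX(\gamma_t)$ be the set of such pairs $(x,f)$ with $|f(s)|\le c(\|x_s\|_0)$ for a.e.\ $s\in[t,T]$. Since $\int_1^\infty dr/c(r)=\infty$, Bihari's inequality bounds $x$ and $f$ uniformly for $\gamma_t$ in a bounded set. With Picard iteration, this bound gives a unique mild solution of \eqref{state} under Hypothesis \ref{C}. Concatenation of controls then gives the dynamic programming principle (cf.\ \cite[Theorem 2.1]{Zh}):
\begin{equation}\label{dpp}
V(\gamma_t)=\inf_{u(\cdot)}\Big[\int_t^sq(X_r,u(r))\,dr+V(X_s)\Big],\qquad t\le s\le T.
\end{equation}
We shall use the chain rule \cite[Theorem 2.2]{Zh}, which does not involve contractivity: for $\varphi\in\Phi$ and $x$ as in \eqref{mild},
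\begin{equation}\label{chain}
\varphi(x_s)-\varphi(\gamma_t)=\int_t^s\big[\cL\varphi(x_r)+(\partial_x\varphi(x_r),f(r))\big]\,dr,\qquad t\le s\le T.
\end{equation}

The next lemma replaces the contraction hypothesis. It is proved in the Appendix.

\begin{lemma}\label{renorm}
For every $C_0$ semigroup on $H$ there are $\omega\ge0$ and an equivalent norm $n$, of class $C^1$ on $H\setminus\{0\}$, such that $n(e^{sA}x)\le e^{\omega s}n(x)$ for all $s\ge0$ and $x\in H$.
\end{lemma}

Fix such a pair $(n,\omega)$. For a contraction semigroup one may take $(|\cdot|,0)$. The norms $n_s=e^{-\omega s}n$ satisfy
\begin{equation}\label{contr}
n_s(e^{(s-t)A}x)\le n_t(x),\qquad t\le s.
\end{equation}
For $\gamma_t\in\Lambda$ put $a=a(\gamma_t)=\max_{r\le t}n_r(\gamma_t(r))$ and $b=b(\gamma_t)=n_t(\gamma_t(t))$, and define
\[
\Upsilon(\gamma_t)=a^2+\frac{b^4}{a^2},\qquad
\partial_x\Upsilon(\gamma_t)=\frac{4b^3}{a^2}\,Dn_t(\gamma_t(t)),\qquad N=\sqrt\Upsilon .
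\]
Here $\Upsilon=0$ if $a=0$, and $\partial_x\Upsilon=0$ if $b=0$. For $(n,\omega)=(|\cdot|,0)$, $\Upsilon$ is Zhou's functional, denoted $\Upsilon^2$ in \cite{Zh}. We have $a\le N\le\sqrt2\,a$. Fix $C_0\ge1$ such that
\begin{equation}\label{C0}
C_0^{-1}|x|\le n_s(x)\le C_0|x|\quad(0\le s\le T),\qquad |\partial_x\Upsilon|\le2C_0N .
\end{equation}
Finally, let $\oU(\eta_s,\gamma_t)=\Upsilon(\eta_s\ominus\gamma_t)+(s-t)^2$ for $s\ge t$.

\begin{definition}
Let $t<T$. A \emph{forward variation} of $\gamma_t$ is a family $\eta^h\in\Lambda_{t+h}$, defined for all small $h>0$, whose \emph{increments} $\Delta^h=\eta^h\ominus\gamma_t$ satisfy
\[
\|\Delta^h\|_0=O(h),\qquad\|\Delta^h|_t\|_0=o(h)\qquad(h\downarrow0).
\]
\end{definition}

\begin{lemma}\label{ups}
The functionals $a$ and $N$ are continuous on $\Lambda$ and are norms on each $\Lambda_t$. They satisfy $a(\gamma_{t,s,A})=a(\gamma_t)$ and $N(\gamma_{t,s,A})\le N(\gamma_t)$. For every forward variation of $\gamma_t$,
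\begin{equation}\label{expU}
\Upsilon(\eta^h)\le\Upsilon(\gamma_t)+(\partial_x\Upsilon(\gamma_t),\Delta^h(t+h))+o(h).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(a,b)=a^2+b^4/a^2$ for $a>0$, $b\ge0$. It is nondecreasing in $b$, and also in $a$ where $a\ge b$. Its square root is the Euclidean length of $(a,b^2/a)$, so it is convex and positively homogeneous. Hence $N$ is a norm. The statements about $\gamma_{t,s,A}$ follow from \eqref{contr}. Continuity follows from $a(\gamma_t)=a(\gamma_{t,T,A})$ and $\gamma_t(t)=\gamma_{t,T,A}(t)$.

For \eqref{expU}, write $a,b$ for the values at $\gamma_t$. If $a=0$, then $\Upsilon(\eta^h)=O(h^2)$. Let $a>0$. Then $a_h:=a(\eta^h)=a+O(h)$. By \eqref{contr} and the convexity of $n$, we have $b(\eta^h)\le b+\beta_h$ for small $h$, where
\[
\beta_h=\big(Dn_{t+h}(\eta^h(t+h)),\Delta^h(t+h)\big)\ \text{ if }b>0,\qquad
\beta_h=n_{t+h}(\Delta^h(t+h))\ \text{ if }b=0.
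\]
Since $\beta_h=O(h)$,
\[
\Upsilon(\eta^h)\le\Gamma(a_h,b+\beta_h)=\Upsilon(\gamma_t)+\Gamma_a(a,b)(a_h-a)+\Gamma_b(a,b)\beta_h+o(h).
\]
The term with $\Gamma_b$ equals $(\partial_x\Upsilon(\gamma_t),\Delta^h(t+h))+o(h)$. If $b=a$, then $\Gamma_a(a,b)=0$. If $b<a$, then for small $h$ the maximum defining $a_h$ is attained in $[0,t]$, so $a_h-a=o(h)$.
\end{proof}

We need the Borwein--Preiss principle \cite{BP} in the time-ordered form of \cite[Lemma 2.3]{Zh}. We include its short proof.

\begin{lemma}\label{bp}
Let $D\subset\Lambda$ be closed and bounded, and let $\Psi:D\to\R$ be upper semicontinuous and bounded above. Let $\eta^0\in D\cap\Lambda_{t_0}$ and $\delta>0$. There are $\hat\eta\in D\cap\Lambda_{\hat s}$ and $\eta^i\in D\cap\Lambda_{t_i}$, $i\ge1$, with $t_0\le t_i\le\hat s$, such that $\Psi(\hat\eta)\ge\Psi(\eta^0)$ and $\hat\eta$ maximizes $\Psi-g_\delta$ over $D\cap\Lambda^{\hat s}$. Here $g_\delta=\delta\sum_{i\ge0}2^{-i}\oU(\cdot,\eta^i)$.
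\end{lemma}

\begin{proof}
Put $D_{-1}=D$ and, recursively,
\[
\Psi_i=\Psi-\delta\sum_{j\le i}2^{-j}\oU(\cdot,\eta^j),\qquad
D_i=\{\eta\in D_{i-1}\cap\Lambda^{t_i}:\Psi_i(\eta)\ge\Psi_i(\eta^i)\}.
\]
Choose $\eta^{i+1}\in D_i$ with $\Psi_i(\eta^{i+1})\ge\sup_{D_i}\Psi_i-\delta4^{-i-1}$. Then $\oU(\cdot,\eta^{i+1})\le2^{-i-1}$ on $D_{i+1}$. So the nested closed sets $D_i$ shrink to a point $\hat\eta$. The numbers $\Psi_i(\eta^i)$ are nondecreasing, and their limit is at most $(\Psi-g_\delta)(\hat\eta)$. If $\eta\in D\cap\Lambda^{\hat s}$ and $\eta\ne\hat\eta$, take the first $i$ with $\eta\notin D_i$. Then $(\Psi-g_\delta)(\eta)\le\Psi_i(\eta)<\Psi_i(\eta^i)$.
\end{proof}

The last lemma of this section serves for localization. For $k>0$ and $r\le r'$ let
\[
E_k(\eta;r,r')=n_{r'}\big(\eta(r')-e^{(r'-r)A}\eta(r)\big)-k(r'-r).
\]
Let $\cT(\gamma_t,k,\delta)$ be the set of $\eta_s\in\Lambda^t$ such that $a(\eta_s|_t-\gamma_t)\le\delta$ and $E_k(\eta_s;r,r')\le\delta$ whenever $t\le r\le r'\le s$.

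\begin{lemma}\label{tube}
If $\eta^j\in\cT(\gamma_t,k,\delta_j)$ and $\delta_j\to0$, then the set of all the $\eta^j$ and their restrictions belongs to $\fB$.
\end{lemma}

\begin{proof}
By \eqref{contr}, extension along the semigroup preserves $\cT(\gamma_t,k,\delta_j)$, so we may assume $\eta^j\in\Lambda_T$. The set is bounded, since $a(\eta^j)\le a(\gamma_t)+2\delta_j+kT$.

Suppose that the semigroup is compact. Fix $l>0$ and put $r_i=t+il$. Define $y^j$ on $[0,T]$ by $y^j(r)=\gamma_{t,T,A}(r)$ for $r<r_1$ and
\[
y^j(r)=e^{(r-r_{i+1})A}e^{lA}\eta^j(r_i)\qquad\text{for }r_{i+1}\le r<r_{i+2},\ i\ge0.
\]
As $e^{lA}$ is compact, $\{y^j\}$ is totally bounded in the supremum norm. Also $\|\eta^j-y^j\|_0\le2C_0(kl+\delta_j)$. Since $l$ is arbitrary, $\{\eta^j\}$ is totally bounded. It remains to note that $(x,r)\mapsto x_r$ is continuous from $\Lambda_T\times[0,T]$ to $\Lambda$.
\end{proof}

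\section{Viscosity solutions to PHJ equations: Existence theorem}

Following \cite{Zh}, let $\cG_t$ be the class of functionals on $\Lambda^t$ of the form
\[
g(\eta_s)=\vartheta(s,\Upsilon(\eta_s))+\sum_{i\ge0}\delta_i\oU(\eta_s,\gamma^i).
\]
Here $\vartheta=\vartheta(s,r)$ is $C^1$ with $\vartheta_r\ge0$, the numbers $\delta_i\ge0$ are summable, and the paths $\gamma^i\in\Lambda_{t_i}$, $t_i\le t$, are uniformly bounded. Given such a representation, put
\begin{align*}
\partial_tg(\eta_s)&=\vartheta_s(s,\Upsilon(\eta_s))+2\sum_i\delta_i(s-t_i),\\
\partial_xg(\eta_s)&=\vartheta_r(s,\Upsilon(\eta_s))\,\partial_x\Upsilon(\eta_s)+\sum_i\delta_i\,\partial_x\Upsilon(\eta_s\ominus\gamma^i).
\end{align*}
For $g\in\cG_t$ and every forward variation of $\gamma_t$,
\begin{equation}\label{expg}
g(\eta^h)\le g(\gamma_t)+h\,\partial_tg(\gamma_t)+(\partial_xg(\gamma_t),\Delta^h(t+h))+o(h).
\end{equation}
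Indeed, $\eta^h\ominus\gamma^i$ is a forward variation of $\gamma_t\ominus\gamma^i$ with the same increments, so \eqref{expU} applies to each term. Fatou's lemma allows us to sum, since $N(\eta^h\ominus\gamma^i)\le N(\gamma_t\ominus\gamma^i)+N(\Delta^h)$ bounds the difference quotients from above, uniformly in $i$.

\begin{definition}\label{visc}
An upper semicontinuous $w:\Lambda\to\R$ is a \emph{viscosity subsolution} of \eqref{hj} if $w\le\phi$ on $\Lambda_T$ and
\[
\cL\varphi(\gamma_t)+\partial_tg(\gamma_t)+\bH\big(\gamma_t,\partial_x\varphi(\gamma_t)+\partial_xg(\gamma_t)\big)\ge0
\]
whenever $t<T$, $\varphi\in\Phi$, $g\in\cG_t$, and $w-\varphi-g$ has a local maximum at $\gamma_t$ relative to $\Lambda^t$.

A functional $w$ is a \emph{viscosity supersolution} if $-w$ is a subsolution for the data $-\bH(\gamma_t,-p)$ and $-\phi$. A \emph{viscosity solution} is both a subsolution and a supersolution.
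\end{definition}

\begin{remark}\label{rem}
(i) Take $(n,\omega)=(|\cdot|,0)$. For continuous $w$ that are bounded on bounded sets, Definition \ref{visc} is equivalent to \cite[Definition 3.2]{Zh}, which uses global extrema on $\Lambda^t$. To turn a local maximum into a global one, first compose $\varphi$ with a bounded smooth function equal to the identity near $\varphi(\gamma_t)$. Then add to $g$ a rapidly growing function of $\Upsilon$ that vanishes near $\Upsilon(\gamma_t)$, and a large multiple of $\oU(\cdot,\gamma_t)$. The derivatives at $\gamma_t$ do not change. We use local extrema because we do not assume $w$ to be bounded on bounded sets.

(ii) A classical solution $w\in\Phi$ is a viscosity solution. At a local maximum of $w-\varphi-g$, apply \eqref{chain} and \eqref{expg} to \eqref{mild} with constant $f$. This gives
\[
\cL w+(\partial_xw,f)\le\cL\varphi+\partial_tg+(\partial_x\varphi+\partial_xg,f)\qquad\text{for all }f\in H.
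\]
Hence $\partial_xw=\partial_x\varphi+\partial_xg$ and $\cL w\le\cL\varphi+\partial_tg$ at that point. The supersolution property is symmetric.
\end{remark}

For existence we follow the minimax method of Subbotin \cite{Su}; see \cite{BK,BGK} for path-dependent versions. Our sets of trajectories need not be compact, so we do not ask for extrema to be attained. For $(x,f)\in\cX(\gamma_t)$ put
\[
I_p(t,s)=\int_t^s\big[\bH(x_r,p)-(p,f(r))\big]\,dr .
\]

\begin{definition}
A functional $w:\Lambda\to\R$ is a \emph{minimax solution} if $w=\phi$ on $\Lambda_T$ and, for all $\gamma_t\in\Lambda$, $s\in[t,T]$ and $p\in H$,
\begin{align}
w(\gamma_t)&\le\sup_{(x,f)\in\cX(\gamma_t)}\big[w(x_s)+I_p(t,s)\big],\label{low}\\
w(\gamma_t)&\ge\inf_{(x,f)\in\cX(\gamma_t)}\big[w(x_s)+I_p(t,s)\big].\label{up}
\end{align}
No continuity of $w$ is required.
\end{definition}

\begin{theorem}\label{exist}
Assume Hypothesis \ref{H}(i)--(iii). Then a minimax solution exists. For every minimax solution $w$, the upper semicontinuous envelope $w^*$ is a viscosity subsolution of \eqref{hj}, and the lower semicontinuous envelope $w_*$ is a viscosity supersolution.
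\end{theorem}

\begin{proof}
\emph{Step 1. Barriers.} Let $w^+(\gamma_t)$ and $w^-(\gamma_t)$ be the supremum and infimum of $\phi(x)+I_0(t,T)$ over $\cX(\gamma_t)$. Every minimax solution lies between them.

Let $\gamma^j\to\gamma_t$ and $(x^j,f^j)\in\cX(\gamma^j)$. The $f^j$ are uniformly bounded. By \eqref{mild}, $x^j\in\cT(\gamma_t,k,\delta_j)$ for some $k$ and some $\delta_j\to0$. By Lemma \ref{tube}, $\phi(x^j)$ and $\bH(x^j_r,0)$ are uniformly bounded. If $t=T$, then also $x^j\to\gamma_T$. Thus $w^\pm$ are finite and locally bounded, and
\begin{equation}\label{terminal}
w^\pm(\gamma^j)\to\phi(\gamma_T)\qquad\text{whenever }\gamma^j\to\gamma_T\in\Lambda_T .
\end{equation}

\emph{Step 2. Construction.} Let $\mathcal S$ be the set of $w:\Lambda\to[-\infty,\infty)$ that satisfy \eqref{low} and $w\le\phi$ on $\Lambda_T$. Let $\tau\in[0,T]$ and $p'\in H$, and suppose that $w$ has these two properties on $\Lambda^\tau$. Define $\tilde w=w$ on $\Lambda^\tau$ and
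\[
\tilde w(\gamma_t)=\inf_{\cX(\gamma_t)}\big[w(x_\tau)+I_{p'}(t,\tau)\big],\qquad t\le\tau .
\]
We claim that $\tilde w\in\mathcal S$. Given $p$, choose a unit vector $e$ with $(p'-p,e)=|p'-p|$. Picard iteration gives $(x,f)\in\cX(\gamma_t)$ with $f(r)=c(\|x_r\|_0)e$. For this pair, $I_{p'}(t,s)\le I_p(t,s)$ by Hypothesis \ref{H}(iii). Concatenating trajectories, we get for $t\le s\le\tau$
\[
\tilde w(\gamma_t)\le\tilde w(x_s)+I_{p'}(t,s)\le\tilde w(x_s)+I_p(t,s).
\]
So \eqref{low} holds for $s\le\tau$. It holds for $t\ge\tau$ by assumption, and for $t<\tau<s$ by concatenation at $\tau$. This proves the claim.

Taking $\tau=T$, $w=\phi$ and $p'=0$ shows that $w^-\in\mathcal S$. Let $W$ be the pointwise supremum of $\mathcal S$. Then $w^-\le W\le w^+$, and $W\in\mathcal S$. The claim gives $\tilde W\le W$ for every $\tau$ and $p'$, which is \eqref{up}. Hence $W$ is a minimax solution.

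\emph{Step 3. Envelopes.} By symmetry it suffices to treat $w^*$. By Step 1 it is real valued and equals $\phi$ on $\Lambda_T$. Let $w^*-\varphi-g$ have a local maximum at $\gamma_t$ as in Definition \ref{visc}, and put $p=\partial_x\varphi(\gamma_t)+\partial_xg(\gamma_t)$. For small $h$ choose $\gamma^h\in\Lambda_{t_h}$ with
\[
d_\infty(\gamma^h,\gamma_t)+|w(\gamma^h)-w^*(\gamma_t)|+|\varphi(\gamma^h)-\varphi(\gamma_t)|\le h^2 .
\]
By \eqref{low} there is $(x,f)\in\cX(\gamma^h)$, depending on $h$, such that $\eta^h=x_{t+h}$ satisfies
\begin{equation}\label{e1}
w^*(\gamma_t)\le w^*(\eta^h)+I_p(t_h,t+h)+2h^2 .
\end{equation}
By \eqref{mild}, $\eta^h$ is a forward variation of $\gamma_t$, and $x_r\to\gamma_t$ uniformly for $r\in[t_h,t+h]$. The adjoint semigroup is strongly continuous, so
\[
(\partial_xg(\gamma_t),\Delta^h(t+h))=\int_{t_h}^{t+h}(\partial_xg(\gamma_t),f(r))\,dr+o(h).
\]
The maximum property, \eqref{chain} started from $\gamma^h$, and \eqref{expg} now give
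\[
w^*(\eta^h)-w^*(\gamma_t)\le h\big[\cL\varphi(\gamma_t)+\partial_tg(\gamma_t)\big]+\int_{t_h}^{t+h}(p,f(r))\,dr+o(h).
\]
Insert this into \eqref{e1}. The terms with $f$ cancel. Dividing by $h$ and letting $h\downarrow0$, we obtain $\cL\varphi(\gamma_t)+\partial_tg(\gamma_t)+\bH(\gamma_t,p)\ge0$.
\end{proof}

\begin{theorem}\label{Vminimax}
Under Hypothesis \ref{C}, $V$ is a minimax solution for the Hamiltonian \eqref{bellman}. Uniform continuity of $\phi$ is not needed here.
\end{theorem}

\begin{proof}
Each control gives a pair $(X,f)\in\cX(\gamma_t)$ with $f(r)=F(X_r,u(r))$, and $q(X_r,u(r))\ge\bH(X_r,p)-(p,f(r))$. So \eqref{dpp} implies \eqref{up}. For \eqref{low}, by \eqref{dpp} it suffices to find, for each $\eps>0$, a control with
\[
q(X_r,u(r))\le\bH(X_r,p)-(p,f(r))+\eps,\qquad t\le r<T.
\]
Order by extension the controls that have this property on an interval $[t,\tau)$. The union of a chain is measurable, so Zorn's lemma gives a maximal one. If its endpoint $\tau$ is less than $T$, choose $v\in U$ that is $\eps/2$-optimal in \eqref{bellman} at $(X_\tau,p)$. By continuity, the constant control $v$ preserves the inequality for a short time after $\tau$. This contradicts maximality.
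\end{proof}

\section{Viscosity solutions to PHJ equations: Uniqueness theorem}

Our main theorem is the following.

\begin{theorem}\label{comparison}
Assume Hypothesis \ref{H}. If $W_1$ is a viscosity subsolution and $W_2$ is a viscosity supersolution of \eqref{hj}, then $W_1\le W_2$ on $\Lambda$.
\end{theorem}

Combined with Section 3, it gives well-posedness.

\begin{theorem}\label{wellposed}
Under Hypothesis \ref{H}, equation \eqref{hj} has exactly one viscosity solution. This solution is continuous, is the unique minimax solution, and does not depend on the choice of $(n,\omega)$. Under Hypothesis \ref{C}, with $\bH$ given by \eqref{bellman}, it is the value functional $V$.
\end{theorem}

\begin{proof}
By Theorem \ref{exist} a minimax solution exists. For any minimax solution $w$, Theorems \ref{exist} and \ref{comparison} give $w^*\le w_*$. So $w$ is continuous and is a viscosity solution. Uniqueness follows from Theorem \ref{comparison}. The definition of a minimax solution does not involve $(n,\omega)$. The last assertion follows from Theorem \ref{Vminimax}.
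\end{proof}

The proof of Theorem \ref{comparison} uses the viscosity inequalities only through the next lemma, which is proved afterwards.

\begin{lemma}\label{step}
Assume Hypothesis \ref{H}(i)--(iii), and let $w$ be a viscosity subsolution. For all $t<T$, $\gamma_t\in\Lambda_t$ and $p\in H$ there is a forward variation of $\gamma_t$ such that
\begin{gather}
N(\Delta^h)\le2C_0\,c(\|\gamma_t\|_0+1)\,h,\label{speed}\\
w(\eta^h)\ge w(\gamma_t)+(p,\Delta^h(t+h))-h\bH(\gamma_t,p)+o(h).\label{gain}
\end{gather}
For a supersolution the same holds with the inequality in \eqref{gain} reversed.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{comparison}]
Fix $t_0<T$, $\gamma^0\in\Lambda_{t_0}$ and $\eps>0$.

\emph{Step 1. Localization.} Put $\tilde c(r)=2C_0c(C_0r+1)$. Since $\int_1^\infty dr/\tilde c(r)=\infty$, the solution of $R'=\tilde c(R)$, $R(t_0)=a(\gamma^0)$, exists on $[t_0,T]$. Let $k=\tilde c(R(T))$.

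There are $\delta,K>0$ such that \eqref{struct} holds on $\cT(\gamma^0,k,\delta)$. Otherwise, for every $j$, some pair of paths in $\cT(\gamma^0,k,1/j)$ would violate \eqref{struct} with $K=j$. By Lemma \ref{tube} all these paths lie in one set of $\fB$, contrary to Hypothesis \ref{H}(iv).

Put $\mu=\delta/(2+2T)$. Let $Y$ be the set of $\eta_s\in\Lambda^{t_0}$ such that, for all $t_0\le r\le r'\le s$,
\begin{gather}
a(\eta_s)\le R(s),\qquad a(\eta_s|_{t_0}-\gamma^0)\le\mu(s-t_0),\label{Y1}\\
E_k(\eta_s;r,s)\le\mu+2\mu(s-t_0),\qquad E_k(\eta_s;r,r')\le2\mu+2\mu(s-t_0).\label{Y2}
\end{gather}
Then $Y$ is closed and $\gamma^0\in Y\subset\cT(\gamma^0,k,\delta)$.

We claim that if $\gamma_t\in Y$ and $\eta^h$ is a forward variation satisfying \eqref{speed}, then $\eta^h\in Y$ for small $h$. Indeed, $a(\Delta^h)\le\tilde c(R(t))h\le kh$. For small $h$ also $a(\Delta^h|_t)\le\mu h$ and $2kh\le\mu$. Then \eqref{Y1} follows, since $R(t)+\tilde c(R(t))h\le R(t+h)$. By \eqref{contr},
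\[
E_k(\eta^h;r,r')\le
\begin{cases}
E_k(\gamma_t;r,r')+2\mu h,&r\le r'\le t,\\
E_k(\gamma_t;r,t)+\mu h+k(t+h-r'),&r\le t\le r',\\
2kh,&t\le r\le r'.
\end{cases}
\]
These bounds give both inequalities in \eqref{Y2} with $s=t+h$.

\emph{Step 2. The auxiliary function.} Put $m_1(r)=Km(C_0r)$ and $r_1=3R(T)$. For $\gamma_t,\eta_t\in Y$, the number $r=N(\gamma_t-\eta_t)$ is at most $r_1$, and
\begin{equation}\label{struct1}
\bH(\gamma_t,p)-\bH(\eta_t,p)\le\eps+(1+|p|)m_1(r),\qquad
\phi(\gamma_t)-\phi(\eta_t)\le\eps+m_1(r)\ \text{ if }t=T.
\end{equation}
Choose $r_0>0$ with $m_1(r_0)\le\eps$. By the Osgood condition on $m$, there is $\nu>0$ such that
\[
\Theta(r)=\int_0^r\frac{d\rho}{m_1(\rho)+\nu}\qquad\text{satisfies}\qquad\Theta(r_0)\ge C_0T+2 .
\]
Let $\chi:\R\to[0,1]$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
\[
\psi(s,r)=m_1(r_1)\,(T+1-s)\,\chi\big(\Theta(r)-C_0s\big),\qquad s\in[0,T],\ r\ge0 .
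\]
This function is $C^1$, is nondecreasing in $r$, and vanishes for $r$ near $0$. Considering $r\le r_0$ and $r\ge r_0$ separately, we see that $m_1(r)\le\eps+m_1(r_1)\chi(\Theta(r)-C_0s)$ for $r\le r_1$. Since $m_1\Theta'\le1$, it follows that for $r\le r_1$
\begin{equation}\label{psi}
\psi_s+(1+C_0\psi_r)\,m_1(r)\le\eps,\qquad\psi(T,r)\ge m_1(r)-\eps .
\end{equation}
For pairs of paths of equal length define
\[
G(\gamma_t,\eta_t)=W_1(\gamma_t)-W_2(\eta_t)-\psi(t,N(\gamma_t-\eta_t))+3\eps(t-t_0).
\]
Let $Z$ be the set of such pairs in $Y\times Y$ with $G\ge W_1(\gamma^0)-W_2(\gamma^0)$. It contains $(\gamma^0,\gamma^0)$, and it is closed because $G$ is upper semicontinuous. So $Z$ is complete for the metric $d$ given by the maximum of the two $d_\infty$-distances.

\emph{Step 3. Points of $Z$ can be moved forward.} Let $(\gamma_t,\eta_t)\in Z$ with $t<T$, and put $r=N(\gamma_t-\eta_t)$. Let
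\[
p=\frac{\psi_r(t,r)}{2r}\,\partial_x\Upsilon(\gamma_t-\eta_t)\quad\text{if }r>0,\qquad p=0\quad\text{if }r=0 .
\]
Then $|p|\le C_0\psi_r(t,r)$. Apply Lemma \ref{step} with this $p$ to $W_1$ at $\gamma_t$ and to $W_2$ at $\eta_t$. We obtain forward variations $\gamma^h,\eta^h$ with increments $\Delta_1^h,\Delta_2^h$. Put $\xi_h=\Delta_1^h(t+h)-\Delta_2^h(t+h)$. Then
\[
W_1(\gamma^h)-W_2(\eta^h)\ge W_1(\gamma_t)-W_2(\eta_t)+(p,\xi_h)-h\big[\bH(\gamma_t,p)-\bH(\eta_t,p)\big]+o(h).
\]
The family $\gamma^h-\eta^h$ is a forward variation of $\gamma_t-\eta_t$. By \eqref{expU} and the monotonicity of $\psi$ in $r$,
\[
\psi(t+h,N(\gamma^h-\eta^h))\le\psi(t,r)+h\psi_s(t,r)+(p,\xi_h)+o(h).
\]
For $r=0$ this is immediate, since $\psi$ vanishes near $r=0$. Subtracting, and using \eqref{struct1} and \eqref{psi}, we get
\[
G(\gamma^h,\eta^h)-G(\gamma_t,\eta_t)\ge h\big[2\eps-\psi_s-(1+C_0\psi_r)m_1(r)\big]+o(h)\ge\eps h+o(h).
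\]
Together with Step 1, this shows that for small $h$
\begin{equation}\label{move}
(\gamma^h,\eta^h)\in Z,\qquad d\big((\gamma^h,\eta^h),(\gamma_t,\eta_t)\big)\le(1+C_0k)h .
\end{equation}

\emph{Step 4. Conclusion.} Apply Ekeland's principle \cite{Ek} to the bounded continuous function $(\gamma_s,\eta_s)\mapsto s$ on $Z$. It gives $(\gamma_t,\eta_t)\in Z$ such that
\[
s-t\le\frac{d\big((\gamma'_s,\eta'_s),(\gamma_t,\eta_t)\big)}{2(1+C_0k)}\qquad\text{for all }(\gamma'_s,\eta'_s)\in Z .
\]
If $t<T$, then \eqref{move} gives $h\le h/2$. Hence $t=T$. By the terminal inequalities, \eqref{struct1} and \eqref{psi},
\[
W_1(\gamma^0)-W_2(\gamma^0)\le\phi(\gamma_T)-\phi(\eta_T)-\psi(T,N(\gamma_T-\eta_T))+3\eps T\le(2+3T)\eps .
\]
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
The statement for supersolutions follows from the one for subsolutions, applied to $-w$ and $-p$. Put $k=C_0c(\|\gamma_t\|_0+1)$, and write $\Delta=\eta\ominus\gamma_t$ for $\eta\in\Lambda^t$. It suffices to show that, for each $\eps>0$ and all small $h$, there is $\eta\in\Lambda_{t+h}$ with
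\begin{equation}\label{goal}
\begin{gathered}
N(\Delta)\le2kh,\qquad\|\Delta|_t\|_0\le\eps h,\\
w(\eta)\ge w(\gamma_t)+(p,\Delta(t+h))-h\bH(\gamma_t,p)-2\eps h .
\end{gathered}
\end{equation}
One then lets $\eps$ tend to $0$ slowly with $h$. The domain $\mathcal D(A^*)$ is dense and $k$ does not depend on $p$, so by Hypothesis \ref{H}(iii) we may assume $p\in\mathcal D(A^*)$.

\emph{Step 1. A penalized maximum.} Extend $s\mapsto(p,e^{(s-t)A}\gamma_t(t))$ from $[t,T]$ to a function $z\in C^1([0,T])$, and put $\ell(\eta_s)=(p,\eta_s(s))-z(s)$. Then $\ell\in\Phi$, and on $\Lambda^t$
\[
\ell(\eta_s)=(p,\Delta(s)),\qquad\cL\ell(\eta_s)=(A^*p,\Delta(s)).
\]
Choose $\theta\in(0,T-t)$ so small that $t\le s\le t+\theta$ and $N(\Delta)\le\theta$ imply
\begin{equation}\label{near}
\begin{gathered}
w(\eta_s)-\ell(\eta_s)\le w(\gamma_t)+1,\qquad\|\eta_s\|_0\le\|\gamma_t\|_0+1,\\
\cL\ell(\eta_s)+\bH(\eta_s,p)\le\bH(\gamma_t,p)+\eps .
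\end{gathered}
\end{equation}
Put $\alpha=\bH(\gamma_t,p)+2\eps$. Fix any $h\in(0,\theta)$ with $2kh<\theta$ and $|\alpha|h\le1$. Choose $\kappa>0$ with $2\kappa\le kh$ and $4C_0\kappa\le\eps h$. Let $Q=2\kappa^{-2}$ and $\pi(y)=Q(y^+)^2$. On the closed bounded set $D=\{\eta_s:t\le s\le t+h,\ N(\Delta)\le\theta\}$ define
\begin{gather*}
P_1(\eta_s)=\pi\big(N(\Delta)-k(s-t)-\kappa\big),\qquad P_2(\eta_s)=\pi\big(\|\Delta|_t\|_0-3C_0\kappa\big),\\
\Psi(\eta_s)=w(\eta_s)-\ell(\eta_s)+\alpha(s-t)-P_1(\eta_s)-P_2(\eta_s).
\end{gather*}
Apply Lemma \ref{bp} with $\eta^0=\gamma_t$ and a small $\delta$, to be fixed below. We obtain $\hat\eta\in\Lambda_{\hat s}$ and $g_\delta\in\cG_{\hat s}$. Write $\hat\Delta=\hat\eta\ominus\gamma_t$. Since $\Psi(\hat\eta)\ge\Psi(\gamma_t)=w(\gamma_t)$, both penalties are at most $2=\pi(\kappa)$ at $\hat\eta$. Hence
\begin{equation}\label{cone}
N(\hat\Delta)\le k(\hat s-t)+2\kappa\le2kh<\theta,\qquad\|\hat\Delta|_t\|_0\le4C_0\kappa\le\eps h .
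\end{equation}
If $\hat s=t+h$, then $\hat\eta$ satisfies \eqref{goal}. Suppose instead that $\hat s<t+h$. By \eqref{cone}, $\hat\eta$ is then a local maximum point of $\Psi-g_\delta$ relative to $\Lambda^{\hat s}$. We replace the two penalties by admissible test functionals and derive a contradiction.

\emph{Step 2. The penalty on the past.} There is $\varphi_0\in\Phi$ that agrees with $P_2$ near $\hat\eta$ in $\Lambda^{\hat s}$ and whose derivatives vanish at $\hat\eta$. If $\hat s=t$, then \eqref{cone} gives $\|\hat\Delta\|_0\le2C_0\kappa$, so $P_2=0$ near $\hat\eta$ and we take $\varphi_0=0$. If $\hat s>t$, choose a smooth function $\chi_0$ that vanishes on a neighbourhood of $[0,t]$ and equals $1$ near $\hat s$. For c\`adl\`ag $\eta_s$ put
\[
\varphi_0(\eta_s)=\chi_0(s)\,\pi\big(\|\eta_s|_t-\gamma_t\|_0-3C_0\kappa\big)\quad\text{if }s>t,\qquad\varphi_0(\eta_s)=0\quad\text{if }s\le t .
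\]
For $s>t$, the second factor is continuous and is unchanged by moving the endpoint or extending the path. So $\partial_x\varphi_0=0$, and $\partial_t\varphi_0$ is obtained by replacing $\chi_0$ with $\chi_0'$. Thus $\varphi_0$ has the required properties.

\emph{Step 3. The cone penalty.} Put $\hat r=N(\hat\Delta)$, $\hat y=\hat r-k(\hat s-t)-\kappa$ and $\lambda=\pi'(\hat y)\ge0$. For $\sigma\in[0,1]$ let $\zeta=\hat\eta-\sigma\hat\Delta\in\Lambda_{\hat s}$. For $\eta_s\in\Lambda^{\hat s}$ put $\rho=N(\eta_s\ominus\zeta)$; at $\hat\eta$ this equals $\sigma\hat r$. Since
\[
\Delta=(\eta_s\ominus\zeta)+(1-\sigma)\hat\Delta_{\hat s,s,A},
\]
Lemma \ref{ups} gives $N(\Delta)\le\hat r+(\rho-\sigma\hat r)$. The function $\pi$ is nondecreasing, and $\pi(y)\le\pi(\hat y)+\lambda(y-\hat y)+Q(y-\hat y)^2$. Therefore
\[
P_1(\eta_s)\le\pi(\hat y)+\lambda(\rho-\sigma\hat r)+2Q(\rho-\sigma\hat r)^2-\lambda k(s-\hat s)+2Qk^2(s-\hat s)^2 .
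\]
If $\lambda=0$, take $\sigma=0$ and $\beta=2Q$. If $\lambda>0$, then $\hat r>0$, and we take $\sigma>0$ so small that $\beta:=\lambda/(2\sigma\hat r)\ge2Q$. In both cases $2\beta\sigma\hat r=\lambda$, and so
\[
\lambda(\rho-\sigma\hat r)+2Q(\rho-\sigma\hat r)^2\le\beta(\rho^2-\sigma^2\hat r^2).
\]
Thus $P_1\le g_0$ on $D\cap\Lambda^{\hat s}$, with equality at $\hat\eta$, where
\[
g_0(\eta_s)=\pi(\hat y)+\beta\big(\Upsilon(\eta_s\ominus\zeta)-\sigma^2\hat r^2\big)-\lambda k(s-\hat s)+2Qk^2(s-\hat s)^2 .
\]
This is $\beta\oU(\eta_s,\zeta)$ plus a polynomial in $s$, so $g_0\in\cG_{\hat s}$. By \eqref{C0},
\[
\partial_tg_0(\hat\eta)=-\lambda k,\qquad|\partial_xg_0(\hat\eta)|\le2C_0\beta\sigma\hat r=C_0\lambda .
\]

\emph{Step 4. The contradiction.} Let $\varphi=\ell-\alpha(s-t)+\varphi_0$ and $g=g_0+g_\delta$. By Steps 1--3, $w-\varphi-g$ has a local maximum at $\hat\eta$ relative to $\Lambda^{\hat s}$. Since $D$ is bounded, the derivatives of $g_\delta$ at $\hat\eta$ are $O(\delta)$. Definition \ref{visc}, Hypothesis \ref{H}(iii) and \eqref{near} give
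\begin{align*}
0&\le\cL\ell(\hat\eta)-\alpha-\lambda k+\partial_tg_\delta(\hat\eta)+\bH\big(\hat\eta,p+\partial_xg_0(\hat\eta)+\partial_xg_\delta(\hat\eta)\big)\\
&\le-\eps-\lambda k+c(\|\gamma_t\|_0+1)\,C_0\lambda+C\delta=-\eps+C\delta,
\end{align*}
with $C$ independent of $\delta$. This is impossible if $\delta<\eps/C$. For such $\delta$ we have $\hat s=t+h$, and \eqref{goal} holds.
\end{proof}

\begin{remark}
Let $H=\R^d$ and $A=0$, and let $\fB$ be the family of relatively compact sets. The assumptions on the data in the comparison theorem of \cite{GP} imply Hypothesis \ref{H}, with $c$ affine and $m(r)=r$. (Their initial history interval is absorbed by a shift of time, since the proof at $\gamma^0$ uses only $\Lambda^{t_0}$.) By \eqref{chain} and \eqref{expg}, the derivatives of a test functional at a local maximum belong to the coinvariant superdifferential used there. Hence Theorem \ref{comparison} gives that comparison theorem for functionals that are semicontinuous only in the uniform metric.
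\end{remark}

We end this section by showing that the remaining hypotheses are sharp.

\begin{theorem}\label{sharp}
Theorem \ref{comparison} becomes false, already for $A=0$, after any one of the following changes to Hypothesis \ref{H}.
\begin{itemize}
\item[(a)] In (iii), $c$ is any given positive, nondecreasing, locally Lipschitz function with $\int_1^\infty dr/c(r)<\infty$.
\item[(b)] In (iv), $m$ is any given concave modulus with $\int_0^1dr/m(r)<\infty$.
\item[(c)] $\dim H=\infty$ and $\fB$ is the family of relatively compact sets.
\end{itemize}
\end{theorem}

\begin{proof}
The first two examples use the classical phenomena of blow-up and branching of characteristics.

(a) Take $H=\R$, $\bH(\gamma_t,p)=c(|\gamma_t(t)|)p$ and $\phi=0$. Besides $0$, the functional
\[
w(\gamma_t)=\Big[\Big(T-t-\int_{\gamma_t(t)}^\infty\frac{dr}{c(|r|)}\Big)^+\Big]^2
\]
is a nonzero bounded classical solution. Both are viscosity solutions by Remark \ref{rem}(ii).

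For (b) and (c) it suffices, by Theorem \ref{exist}, to exhibit a discontinuous minimax solution $w$, since then $w^*\le w_*$ fails.

(b) Take $H=\R$, $v(y)=m(y^+\wedge1)$, $\bH(\gamma_t,p)=v(\gamma_t(t))p$ and $\phi(\gamma_T)=\gamma_T(T)$. By concavity, $v$ has modulus $m$, and (iii) holds with $c=m(1)$. Let $w(\gamma_t)=y(T)$, where $y$ is the largest solution of $\dot y=v(y)$, $y(t)=\gamma_t(t)$. Along this trajectory $w$ is constant and $I_p=0$, so $w$ is a minimax solution. For $t<T$ we have $w(\gamma_t)=\gamma_t(t)$ if $\gamma_t(t)<0$, but $w(\gamma_t)>0$ if $\gamma_t(t)=0$.

(c) Take $T=1$, the closed unit ball as $U$, $F(\gamma_t,u)=u$ and $q=0$, so that $\bH(\gamma_t,p)=-|p|$. For an orthonormal sequence $(e_j)$ put
\[
\phi(\gamma_1)=-\sum_{j\ge2}\Big(1-j\,\big|\gamma_1(1)-(1+1/j)e_j\big|\Big)^+ .
\]
The supports of the summands are uniformly separated, so $\phi$ is bounded and locally Lipschitz. It vanishes when $|\gamma_1(1)|\le1$. By Theorem \ref{Vminimax}, $V$ is a minimax solution. On $\Lambda_0=H$ we have $V(0)=0$, while $V(e_j/j)=-1$ for all $j\ge2$.
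\end{proof}

\section{Appendix}

Here we prove Lemma \ref{renorm}. We adapt Kadec's renorming method (see \cite[Chapter II]{DGZ}), with compact invariant sets in place of finite-dimensional subspaces. For certain analytic semigroups, uniformly convex contractive renormings were obtained by dilation in \cite{AFL}.

\begin{proof}[Proof of Lemma \ref{renorm}]
Choose $\omega\ge0$ so that the $C_0$ semigroup $S_t=e^{-\omega t}(e^{tA})^*$ satisfies $\|S_t\|\le Me^{-t}$ for some $M$. Let $(y_j)_{j\ge1}$ be a sequence every tail of which is dense in $H$. Let $K_j$ be the closed absolutely convex hull of $\{S_ty_j:t\ge0\}$. This orbit is relatively compact, so $K_j$ is compact, and $S_tK_j\subset K_j$. Define
\[
\nu_0(p)=\sup_{t\ge0}|S_tp|,\qquad
\nu_j(p)=\inf\{\nu_0(p-\lambda y)+\lambda/j:\lambda\ge0,\ y\in K_j\}\quad(j\ge1).
\]
Then $\nu_0\ge|\cdot|$ is an equivalent norm. Each $\nu_j$ is a seminorm with $\nu_j\le\nu_0$ and $\nu_j(S_tp)\le\nu_j(p)$. Put
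\[
\nu(p)^2=\int_0^\infty|S_tp|^2dt+\sum_{j\ge0}2^{-j}\nu_j(p)^2 .
\]
This defines an equivalent norm with $\nu(S_tp)\le\nu(p)$. It is strictly convex, because the integral is a positive definite quadratic form.

We claim that $p_i\rightharpoonup p$ and $\nu(p_i)\to\nu(p)$ imply $p_i\to p$. Each summand of $\nu^2$, and the sum of all the others, is convex and continuous, hence weakly lower semicontinuous. It follows that $\nu_j(p_i)\to\nu_j(p)$ for every $j$. Given $\eps>0$, choose $j$ with
\[
\nu_j(p)\le\nu_0(p-y_j)+1/j<\eps .
\]
For large $i$ we have $\nu_j(p_i)<\eps$, so $p_i$ lies within distance $\eps$ of the compact set $j\eps K_j$. Thus $\{p_i\}$ is totally bounded, which proves the claim.

Now let $n(x)=\max\{(p,x):\nu(p)\le1\}$. This is an equivalent norm, and $n(e^{tA}x)\le e^{\omega t}n(x)$. For $x\ne0$ the maximizer $J(x)$ is unique by strict convexity, and $\nu(J(x))=1$. If $x_i\to x\ne0$, every weak cluster point of $J(x_i)$ is a maximizer for $x$. So $J(x_i)\rightharpoonup J(x)$, and the claim gives $J(x_i)\to J(x)$. Finally,
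\[
(J(x),y)\le n(x+y)-n(x)\le(J(x+y),y)
\]
for small $y$. Hence $n$ is $C^1$ on $H\setminus\{0\}$, with $Dn=J$.
\end{proof}

\end{document}
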